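\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}

\title[Integrability of Lipschitz dominated decompositions]
{A short proof of the integrability of Lipschitz dominated decompositions in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luzzatto, T\"ureli and War proved that the plane field of a Lipschitz dominated decomposition on a closed 3-manifold is uniquely integrable if the decomposition is volume dominated, or if the diffeomorphism is volume preserving or robustly transitive. We give a short, self-contained proof which covers all three cases at once, by showing that domination alone is enough.
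\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A plane field $E$ on a 3-manifold is \emph{uniquely integrable} if every point lies on an embedded $C^1$ surface everywhere tangent to $E$, and any two such surfaces through a point share a relatively open neighbourhood of it. Contact structures show that smoothness does not imply integrability. We are concerned with plane fields for which integrability is forced by invariance under a diffeomorphism.

Throughout, $M$ is a closed 3-manifold, $\varphi:M\to M$ is a $C^2$ diffeomorphism, and $TM=E\oplus F$ is a continuous $D\varphi$-invariant decomposition with $\dim E=2$. We call $E$ \emph{Lipschitz} if it is locally the kernel of a nowhere vanishing 1-form with Lipschitz coefficients. Nothing is assumed to be orientable.

\subsection{Dynamical domination}
Following \cite{LTW}, we call $E\oplus F$ \emph{dynamically dominated} if, in some continuous Riemannian metric,
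\begin{equation}\label{dyndom}
\|D\varphi_p|_{E_p}\|<\|D\varphi_p|_{F_p}\|\qquad\text{for all }p\in M.
\end{equation}

\begin{thm}\label{thm:dyn}
If $E$ is Lipschitz and $E\oplus F$ is dynamically dominated, then $E$ is uniquely integrable.
\end{thm}

This contains both main theorems of Luzzatto, T\"ureli and War. They assume in addition that $\varphi$ is volume preserving or robustly transitive \cite[Theorem 1]{LTW}, or that the decomposition is volume dominated \cite[Theorem 2]{LTW}. To our knowledge, it is new that these assumptions can be dropped.

\subsection{Volume domination}
We call $E\oplus F$ \emph{volume dominated} if, in some continuous Riemannian metric,
\begin{equation}\label{voldom}
|\det (D\varphi_p|_{E_p})|<\|D\varphi_p|_{F_p}\|\qquad\text{for all }p\in M.
\end{equation}
This condition also suffices by itself, as is implicit in \cite{LTW}. The proof takes one more line.

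\begin{thm}\label{thm:vol}
If $E$ is Lipschitz and $E\oplus F$ is volume dominated, then $E$ is uniquely integrable.
\end{thm}

For $C^1$ decompositions Theorem \ref{thm:vol} is in \cite{LTW2}. Earlier results under bunching or non-resonance conditions are due to Burns and Wilkinson \cite{BW}, Hammerlindl \cite{Ham} and, for Lipschitz bundles, Parwani \cite{Par}. Parwani also observed that no bunching is needed for a partially hyperbolic diffeomorphism with one-dimensional center, where $E$ splits further.

\begin{rem}
Compactness is left out of the statements in \cite{LTW}, but it is used in their proof and cannot be omitted. On $\mathbb R^3$ take $\omega=dz-y\,dx$, the metric $dx^2+e^{-2x}dy^2+e^{2x}\omega^2$, and $\varphi(x,y,z)=(x+1,y,z)$. Then $D\varphi$ preserves the orthogonal fields $\partial_x+y\partial_z$, $\partial_y$, $\partial_z$ and multiplies their lengths by $1$, $e^{-1}$, $e$. So $\varphi$ preserves volume, and \eqref{dyndom} and \eqref{voldom} hold for $F=\mathbb R\partial_z$ and the contact structure $E=\ker\omega$.
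\end{rem}

\begin{rem}
Both theorems remain true for $C^1$ diffeomorphisms. This extension is proved in the Appendix and is not used elsewhere.
\end{rem}

\subsection{Comparison with earlier proofs}
The proof in \cite{LTW} estimates Lie brackets through three lemmas, which compare coordinate frames, a finite family of reference frames, and orthonormal frames adapted to the iterates of $D\varphi$. Two further arguments derive volume domination from volume preservation and from robust transitivity. The second rests on the theorem of D\'iaz, Pujals and Ures \cite{DPU}. Integrability then comes from Simi\'c's Frobenius theorem for Lipschitz distributions \cite{Sim}.

Here the bracket lemmas are replaced by differentiating the invariance relation once. The two further arguments, including the appeal to \cite{DPU}, are replaced by the single inequality \eqref{key}. Its point is that volume domination is only needed on average, and on average it follows from dynamical domination because $M$ has finite volume. A reader who accepts Simi\'c's theorem can stop after Section \ref{sec:bound}. We prove the case we need in Section \ref{sec:frob}, so that the whole argument uses only textbook analysis.

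Inequality \eqref{key} is the only ingredient we claim as new. The identity in Section \ref{sec:bound} is the standard transformation rule for $\alpha\wedge d\alpha$ from contact geometry. The closest use of it that we know is by Asaoka and Mitsumatsu \cite{AM}, who integrate it over $M$ in order to rule out contact Anosov diffeomorphisms. The differential of a defining form is also used to bound brackets in \cite{LTW2}, and to study Lipschitz bundles $E^s\oplus E^u$ in \cite{LXZ}. Section \ref{sec:frob} combines Hartman's smoothing argument \cite{Har}, as described in \cite[\S2]{HT}, with the classical construction of a surface from two flows, which also appears in the appendix of \cite{LTW}.

\section{Strategy and overview of the proof}\label{sec:overview}

We introduce a function $h$ which measures the failure of involutivity, state two propositions about it, and deduce the theorems.

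\subsection{The obstruction to integrability}
Fix a smooth Riemannian metric on $M$, with volume measure $m$. Locally $E=\ker\alpha$, where $\alpha$ is a Lipschitz 1-form of unit norm, unique up to sign. By Rademacher's theorem $\alpha$ is differentiable almost everywhere. At each point $p$ of differentiability put
\[
h(p)=|d\alpha_p(v,w)|,\qquad v,w\text{ an orthonormal basis of }E_p.
\]
This depends neither on the basis nor on the sign of $\alpha$. The function $h$ is measurable. Since $E$ is Lipschitz and $M$ is compact, $H=\sup h$ is finite.

For $k\ge1$ let $\Delta_k(p)=|\det(D\varphi^k_p|_{E_p})|$, and let $\lambda_k(p)$ be the norm of the map induced by $D\varphi^k_p$ on the line $T_pM/E_p$. In orthonormal bases whose first two vectors lie in $E$, the matrix of $D\varphi^k$ is block triangular. Hence
\begin{equation}\label{jac}
|\det D\varphi^k|=\Delta_k\lambda_k .
\end{equation}
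The following two propositions use no domination.

\begin{prop}\label{prop:bound}
For every $k\geq1$ we have $h\le H\Delta_k/\lambda_k$ almost everywhere.
\end{prop}

\begin{prop}\label{prop:frob}
If $h=0$ almost everywhere, then $E$ is uniquely integrable.
\end{prop}

\subsection{Domination implies integrability}
By compactness, the ratio of the two sides of \eqref{dyndom}, or of \eqref{voldom}, is at most some $\theta<1$. As $F$ is one-dimensional, the corresponding ratio for $\varphi^k$ is at most $\theta^k$. The projection $F\to TM/E$ is an isomorphism which commutes with $D\varphi$, and any two continuous norms on a vector bundle over $M$ are comparable. So we may pass to our fixed metric and replace $\|D\varphi^k|_F\|$ by $\lambda_k$, at the cost of a constant factor $C$ independent of $k$.

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Dynamical domination gives $\Delta_k\le\|D\varphi^k|_E\|^2\le C\theta^{2k}\lambda_k^2$. By \eqref{jac} and the change of variables formula,
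\begin{equation}\label{key}
\begin{split}
\int_M\Big(\frac{\Delta_k}{\lambda_k}\Big)^3dm
&=\int_M\Big(\frac{\Delta_k}{\lambda_k^2}\Big)^2|\det D\varphi^k|\,dm\\
&\le C^2\theta^{4k}\,m(M).
\end{split}
\end{equation}
Proposition \ref{prop:bound} now gives $\int h^3\,dm\le H^3C^2\theta^{4k}m(M)$ for every $k$. So $h=0$ almost everywhere, and Proposition \ref{prop:frob} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Here $\Delta_k/\lambda_k\le C\theta^k$. So $h=0$ almost everywhere by Proposition \ref{prop:bound}, and Proposition \ref{prop:frob} applies.
\end{proof}

\section{Exterior derivative bounds}\label{sec:bound}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Write $f=\varphi^k$. Diffeomorphisms preserve null sets, so for almost every $p$ the unit forms defining $E$ are differentiable both at $p$ and at $f(p)$. Fix such a point, and call these forms $\alpha$ near $p$ and $\beta$ near $f(p)$. With a suitable choice of sign, the invariance of $E$ reads
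\[
f^*\beta=\lambda_k\alpha\qquad\text{near }p.
\]
Since $f$ is $C^2$, the form $f^*\beta$ is differentiable at $p$, and so is its norm $\lambda_k>0$. The chain rule and the symmetry of the second derivatives of $f$ give $d(f^*\beta)=f^*d\beta$ at $p$. Therefore
\[
f^*d\beta=d\lambda_k\wedge\alpha+\lambda_k\,d\alpha\qquad\text{at }p.
\]
Evaluate this on an orthonormal basis $v,w$ of $E_p$. The term $d\lambda_k\wedge\alpha$ contributes nothing, because $\alpha(v)=\alpha(w)=0$. The vectors $Df_pv$ and $Df_pw$ lie in $E_{f(p)}$ and span a parallelogram of area $\Delta_k(p)$. Taking absolute values, we get
\begin{equation}\label{identity}
\Delta_k(p)\,h(f(p))=\lambda_k(p)\,h(p).
\end{equation}
As $h(f(p))\le H$, the proposition follows.
\end{proof}

\section{Integral surfaces}\label{sec:frob}

This section proves Proposition \ref{prop:frob} and involves no dynamics. Fix $p\in M$ and smooth coordinates $(x,y,z)$ centered at $p$ with $E_p=\ker dz$. On a small cube $(-2r,2r)^3$ we have
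\[
E=\ker\omega,\qquad \omega=dz-a\,dx-b\,dy,
\]
where $a,b$ are $L$-Lipschitz for some $L$ and $|a|,|b|\le 1/4$. With subscripts denoting partial derivatives, set
\[
B(a,b)=b_x+ab_z-a_y-ba_z=-d\omega(\partial_x+a\partial_z,\ \partial_y+b\partial_z).
\]
We have $\omega=g\alpha$ with $g$ Lipschitz, so $d\omega|_E=g\,d\alpha|_E$ almost everywhere. The hypothesis $h=0$ thus gives $B(a,b)=0$ almost everywhere.

\subsection{Smoothing}
For $0<\ep<r$ let $\rho_\ep$ be a smooth probability density supported in the ball of radius $\ep$ about $0$. On $Q=(-r,r)^3$ put $a^\ep=a*\rho_\ep$ and $b^\ep=b*\rho_\ep$. These functions are smooth, $L$-Lipschitz, bounded by $1/4$, and within $L\ep$ of $a$ and $b$. Convolution commutes with differentiation of Lipschitz functions. Subtracting $B(a,b)*\rho_\ep=0$, we therefore find that the value of $B(a^\ep,b^\ep)$ at $q\in Q$ is
\[
\int\Big[\big(a^\ep(q)-a(s)\big)b_z(s)-\big(b^\ep(q)-b(s)\big)a_z(s)\Big]\rho_\ep(q-s)\,ds .
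\]
For $|q-s|\le\ep$ both differences are at most $2L\ep$ in absolute value. Hence
\begin{equation}\label{small}
|B(a^\ep,b^\ep)|\le 4L^2\ep\qquad\text{everywhere on }Q.
\end{equation}

\subsection{Existence}
Define $u^\ep(x,y)$ by setting $u^\ep(0,0)=0$ and solving, in this order, the ordinary differential equations
\begin{equation}\label{odes}
u^\ep_x(x,0)=a^\ep(x,0,u^\ep(x,0)),\qquad u^\ep_y=b^\ep(x,y,u^\ep).
\end{equation}
The solutions satisfy $|u^\ep|\le(|x|+|y|)/4<r/2$, so $u^\ep$ is defined and smooth on all of $(-r,r)^2$. The error $w=u^\ep_x-a^\ep(x,y,u^\ep)$ vanishes for $y=0$. Since $u^\ep_{xy}=u^\ep_{yx}$, it satisfies
\[
w_y=b^\ep_x+b^\ep_zu^\ep_x-a^\ep_y-a^\ep_zb^\ep=b^\ep_z\,w+B(a^\ep,b^\ep),
\]
with coefficients evaluated at $(x,y,u^\ep)$. By \eqref{small} and Gronwall's inequality,
\begin{equation}\label{error}
|u^\ep_x-a^\ep(x,y,u^\ep)|\le 4L^2re^{Lr}\ep .
\end{equation}

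By \eqref{odes} and \eqref{error} the gradients of the $u^\ep$ are uniformly bounded. The Arzel\`a--Ascoli theorem gives a sequence $\ep\to0$ along which $u^\ep$ converges uniformly to a function $u$ with $u(0,0)=0$. The same two formulas show that the gradients then converge uniformly too. So $u$ is $C^1$ and
\[
u_x=a(x,y,u),\qquad u_y=b(x,y,u).
\]
Its graph $S$ is a surface through $p$ everywhere tangent to $E$.

\subsection{Uniqueness}
Let $(x(t),y(t),z(t))$ be a $C^1$ curve in $Q$ which starts at $p$ and is tangent to $E$, so that $z'=ax'+by'$. Then $\delta=z-u(x,y)$ satisfies
\[
\delta(0)=0,\qquad |\delta'|\le L\,(|x'|+|y'|)\,|\delta| .
\]
By Gronwall's inequality $\delta\equiv0$, so the curve stays in $S$. If $S'$ is another integral surface through $p$, every point of a small open disc about $p$ in $S'$ is reached by such a curve. This disc therefore lies in $S$, and it is open in $S$ by the inverse function theorem. This proves Proposition \ref{prop:frob}, and with it Theorems \ref{thm:dyn} and \ref{thm:vol}. \qed

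\appendix
\section{Diffeomorphisms of class $C^1$}

Second derivatives of $\varphi$ were used only to obtain \eqref{identity}. The following proposition thus extends both theorems to $C^1$ diffeomorphisms.

\begin{prop}
If $\varphi$ is only $C^1$, then \eqref{identity} still holds almost everywhere.
\end{prop}

\begin{proof}
Let $f=\varphi^k$. Take a small coordinate ball $U$ such that $f(U)$ lies in a chart and $f^*\beta=\lambda_k\alpha$ on $U$, with $\alpha,\beta$ unit forms defining $E$. For every Lipschitz 1-form $\eta$ with compact support in $U$,
\begin{equation}\label{weak}
\int_U\eta\wedge f^*d\beta=\int_U d\eta\wedge f^*\beta .
\end{equation}
Indeed, for smooth $f,\beta,\eta$ this is Stokes' theorem. It extends to $C^1$ maps $f$ by approximation in the $C^1$ topology near the support of $\eta$. It then extends to Lipschitz $\beta,\eta$ by mollification and dominated convergence: the forms converge locally uniformly, their differentials converge boundedly almost everywhere, and $f^{-1}$ preserves null sets.

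Apply \eqref{weak} to $\eta=\psi\alpha$, where $\psi$ is smooth with compact support in $U$. Since $\alpha\wedge\alpha=0$, we have $d\eta\wedge f^*\beta=\psi\lambda_k\,\alpha\wedge d\alpha$. As $\psi$ is arbitrary,
\[
\alpha\wedge f^*d\beta=\lambda_k\,\alpha\wedge d\alpha\qquad\text{almost everywhere in }U.
\]
This says that $f^*d\beta=\lambda_k\,d\alpha$ on $E$, and \eqref{identity} follows as in Section \ref{sec:bound}.
\end{proof}

\begin{thebibliography}{LTW2}

\bibitem[AM]{AM} M. Asaoka and Y. Mitsumatsu, \emph{There exist no contact Anosov diffeomorphisms}, arXiv:2408.06965.

\bibitem[BW]{BW} K. Burns and A. Wilkinson, \emph{Dynamical coherence and center bunching}, Discrete Contin. Dyn. Syst. 22 (2008), 89--100.

\bibitem[DPU]{DPU} L. J. D\'iaz, E. R. Pujals and R. Ures, \emph{Partial hyperbolicity and robust transitivity}, Acta Math. 183 (1999), 1--43.

\bibitem[Ham]{Ham} A. Hammerlindl, \emph{Integrability and Lyapunov exponents}, J. Mod. Dyn. 5 (2011), 107--122.

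\bibitem[Har]{Har} P. Hartman, \emph{Frobenius theorem under Carath\'eodory type conditions}, J. Differential Equations 7 (1970), 307--333.

\bibitem[HT]{HT} C. D. Hill and M. Taylor, \emph{The complex Frobenius theorem for rough involutive structures}, arXiv:0710.2316.

\bibitem[LXZ]{LXZ} M. Leguil, D. Xu and J. Zhang, \emph{Extremal distributions of partially hyperbolic systems: the Lipschitz threshold}, arXiv:2604.01100.

\bibitem[LTW]{LTW} S. Luzzatto, S. T\"ureli and K. War, \emph{Integrability of dominated decompositions on three-dimensional manifolds}, arXiv:1410.8072.

\bibitem[LTW2]{LTW2} S. Luzzatto, S. T\"ureli and K. War, \emph{Integrability of $C^1$ invariant splittings}, Dyn. Syst. 31 (2016), 79--88.

\bibitem[Par]{Par} K. Parwani, \emph{On 3-manifolds that support partially hyperbolic diffeomorphisms}, arXiv:1001.1029.

\bibitem[Sim]{Sim} S. Simi\'c, \emph{Lipschitz distributions and Anosov flows}, Proc. Amer. Math. Soc. 124 (1996), 1869--1877.

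\end{thebibliography}

\end{document}
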